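\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\def\IC{\mathbb{C}}
\def\IR{\mathbb{R}}
\def\IN{\mathbb{N}}
\def\El{\mathcal{E}\ell}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\tgm}{tgm}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Orc}{Orc}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\newcommand{\qn}[1]{[\![#1]\!]}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{notation}[proposition]{Notation}

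\begin{document}
\title{Derivations in the Closure of the Elementary Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the $C^*$-algebras on which every derivation that can
be approximated by elementary operators is inner, solving the
derivation part of a problem of Gogi\'c. The operator norm and the
completely bounded norm give the same approximable derivations. Modulo
limits of inner derivations, these are classified by a cohomology space
of the primitive spectrum. We also answer a question of Gogi\'c about
algebras of infinite connecting order.
\end{abstract}

An inner derivation $\delta_a(x)=ax-xa$ of a $C^*$-algebra $A$ (with
$a$ in the multiplier algebra $M(A)$) belongs to the space $\El(A)$ of
elementary operators, the finite sums of maps $x\mapsto axb$ with
$a,b\in M(A)$. Our subject is the converse, in an approximate form.
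Gogi\'c \cite[Problem 1.3]{Gog19} asked under which conditions on $A$
all derivations, or all automorphisms, in the closure of $\El(A)$ for
the completely bounded norm $\|\cdot\|_{cb}$ are inner. We give a
necessary and sufficient condition for derivations, valid for every
$C^*$-algebra. We do not treat automorphisms.

The uniformity of the approximation matters, since every derivation is
a pointwise limit of elementary operators \cite{Magajna93}.
Approximation in norm is much more restrictive (see \cite{Magajna09}),
and what is known about derivations comes from two directions.

The first concerns the space $\Inn(A)$ of inner derivations. Kadison,
Lance and Ringrose \cite{KLR} investigated when it is norm closed, and
Somerset found a topological criterion for unital $A$. Join two
primitive ideals by an edge if they have no disjoint neighbourhoods in
$\Prim(A)$. The connecting order $\Orc(A)$ is the supremum of the
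diameters of the components of this graph (a single point being
assigned diameter 1), and $\Inn(A)$ is closed if and only if
$\Orc(A)<\infty$ \cite[Corollary 4.6]{Somerset93}. When
$\Orc(A)=\infty$ some limits of inner derivations are outer, and the
lack of a description of these limits is noted in \cite[\S1]{GT}. For
separable algebras, the derivations modulo the inner ones have since
been studied by methods of descriptive set theory \cite{Lupini}.

In the second direction, Gogi\'c proved that derivations in the cb-norm
closure of $\El(A)$ are inner when $A$ is prime or central
\cite{Gog10}, and when $A$ is unital and all its Glimm ideals are prime
\cite[Theorem 1.5]{Gog13}. These are the most general positive results
known to us. He also constructed an outer derivation that is an
elementary operator \cite[Example 6.1]{Gog10}. That derivation is a
limit of inner ones. He asked \cite[Question 6.7]{Gog10} whether every
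unital $A$ with $\Orc(A)=\infty$ has an outer elementary derivation, or
at least an outer derivation induced by an element of the Haagerup
tensor product $A\otimes_hA$.

We first show that the norm closure and the cb-norm closure of $\El(A)$
contain the same derivations (Theorem~\ref{twonorms}). In
Definition~\ref{DEFcohom} we attach a real normed space $H^1_S(Y)$ to a
topological space $Y$, using finite closed covers and Schur multiplier
norms. For unital $A$, Theorem~\ref{main} identifies $H^1_S(\Prim(A))$
isometrically with the approximable hermitian derivations modulo limits
of inner ones. The answer to Gogi\'c's problem is then
Corollary~\ref{criterion}: all approximable derivations are inner
exactly when
\[
\Orc(A)<\infty\quad\mbox{and}\quad H^1_S(\Prim(A))=0 .
\]
(For non-unital $A$ one uses $M(A)$.) This holds if all Glimm ideals
are 3-primal, and also if $A$ is weakly central. On the other hand the
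second condition can fail when $\Orc(A)=1$.

The last section answers both parts of the question about
$\Orc(A)=\infty$. There is always an outer derivation induced by
$A\otimes_hA$ (Theorem~\ref{limits}), but there need not be an
elementary one (Theorem~\ref{cube}).

Our main tool for comparing norms is Timoney's formula
\cite{TimoneySF} in terms of the tracial geometric mean. The simplicial
complex of limit sets in $\Prim(A)$ was used by Archbold, Somerset and
Timoney \cite{AST} to study the central Haagerup tensor product. The
gluing arguments in the second dual are of a kind familiar from the
theory of $M$-ideals.

\section{The two norms}

Except in Remark~\ref{nonunital}, all $C^*$-algebras and
representations are unital and non-zero.

\begin{notation}
The symbol $\otimes$ denotes the algebraic tensor product and
$\|\cdot\|_h$ the Haagerup norm. For a $C^*$-algebra $B$ and
$w=\sum_{j=1}^\ell x_j\otimes y_j\in B\otimes B$, let
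$\theta(w)x=\sum_jx_jxy_j$, and write $w_\rho=(\rho\otimes\rho)(w)$ for
a $*$-homomorphism $\rho$. Put $\partial a=a\otimes1-1\otimes a$, so
that $\theta(\partial a)=\delta_a$.

A derivation $\delta$ is \emph{hermitian} if
$\delta(x^*)=-\delta(x)^*$. The involution $T^\sharp(x)=T(x^*)^*$
preserves $\El(A)$ and both norms, and any derivation is
$\delta_1+i\delta_2$ with $\delta_1=(\delta-\delta^\sharp)/2$ and
$\delta_2=(\delta+\delta^\sharp)/2i$ hermitian. Our questions thus
reduce to the hermitian case.

Derivations of von Neumann algebras are inner \cite[4.1.6]{Sakai}.
Hence a hermitian derivation $\delta$ of $A$ is implemented in each
irreducible representation $\pi\in\widehat A$ by a self-adjoint
$h_\pi\in\B(H_\pi)$, with $\sup_\pi\|h_\pi\|<\infty$. By the Kaplansky
density theorem, for $t\in A\otimes A$,
\[
\|\theta(t)-\delta\|=\sup_\pi\|\theta(t_\pi-\partial h_\pi)\|,
\]
where the operators on the right act on $\B(H_\pi)$. The same holds for
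cb-norms.

For states $\phi,\psi$ of $B$ and $w$ as above, let
\[
N_w(\phi,\psi)=\tgm\bigl((\phi(x_ix_j^*))_{i,j},(\psi(y_i^*y_j))_{i,j}\bigr),
\quad \tgm(X,Y)=\trace\sqrt{\sqrt XY\sqrt X}.
\]
This is jointly weak* continuous in $(\phi,\psi)$. We use the following
result of \cite[Theorem 1.4 and its proof]{TimoneySF}. If $\rho$
represents $B$ on $H$ and $\phi,\psi$ are the states given by unit
vectors $\xi,\eta\in H$, then $N_w(\phi,\psi)$ is the norm of the
functional $x\mapsto\langle(\theta(w_\rho)x)\eta,\xi\rangle$ on
$\B(H)$. So $N_w(\phi,\psi)$ is a seminorm in $w$ for any fixed pair of
states, and
\begin{equation}\label{normformula}
\|\theta(w_\rho)\|=\sup\{N_w(\phi,\psi):\phi,\psi\mbox{ vector states of }\rho\}.
\end{equation}
Apply this to the finite multiples of $\rho$ and use Haagerup's theorem
that $\|\theta(v)\|_{cb}=\|v\|_h$ for $v\in\B(H)\otimes\B(H)$
\cite[5.4.7, 5.4.9]{AraMatBk}. The result is
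\begin{equation}\label{cbformula}
\|w_\rho\|_h=\|\theta(w_\rho)\|_{cb}
=\sup\{N_w(\phi,\psi):\phi,\psi\mbox{ states vanishing on }\ker\rho\}.
\end{equation}
\end{notation}

It is known that the two norms agree when the coefficients lie in a
commutative $C^*$-algebra (see \cite{Smith,TimoneyNE}). We need an
approximate version of this that is uniform over all representations.

\begin{lemma}\label{stable}
Let $J$ be the closed ideal of $B$ generated by the commutators, let
$w\in B\otimes B$ and let $\eps>0$. There is $p\in J_+$ such that
\[
N_w(\phi,\psi)\le\|\theta(w_\rho)\|+\eps+\phi(p)+\psi(p)
\]
for every representation $\rho$ of $B$ and all states $\phi,\psi$
vanishing on $\ker\rho$.
\end{lemma}

\begin{proof}
By uniform continuity there is a weak* open neighbourhood $U$ of $0$ in
$B^*$ such that $|N_w(\phi,\psi)-N_w(\phi',\psi')|<\eps$ for states
with $\phi-\phi',\psi-\psi'\in U$. We claim that some $p\in J_+$ has
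the following property. Whenever a state $\phi$ vanishes on $\ker\rho$
and $\phi(p)\le1$, there is a vector state $\phi'$ of $\rho$ with
$\phi-\phi'\in U$. In view of (\ref{normformula}), the element
$(\max N_w)p$ then satisfies the lemma.

Suppose the claim is false and choose a counterexample
$(\rho_p,\phi_p)$ for each $p\in J_+$. Take an ultrafilter on the
directed set $J_+$ containing all the sets $\{p:p\ge q\}$. Let $\phi$
be the weak* limit of the $\phi_p$ and $\rho$ the ultraproduct of the
$\rho_p$. If $q\in J_+$ and $p\ge nq$ then $\phi_p(q)\le1/n$, so $\phi$
vanishes on $J$. Also $|\phi(x)|\le\lim\|\rho_p(x)\|=\|\rho(x)\|$. Thus
$\phi$ is a state of the commutative algebra $B/(J+\ker\rho)$. It is
therefore a limit of convex combinations $\sum_is_i\chi_i$ of distinct
characters vanishing on $\ker\rho$.

Each $\chi_i$ is pure, so it is the limit of the vector states of
$\rho$ given by a net of unit vectors $\zeta_i^\alpha$
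\cite[3.4.1]{Dixmier}. We may use one index set for all $i$.
Multiplicativity gives $\|(\rho(x)-\chi_i(x))\zeta_i^\alpha\|\to0$ for
all $x$. Taking a self-adjoint $x$ with $\chi_i(x)\ne\chi_j(x)$ shows
that $\langle\zeta_i^\alpha,\zeta_j^\alpha\rangle\to0$ for $i\ne j$.
Hence the vectors $\sum_i\sqrt{s_i}\zeta_i^\alpha$, once normalised,
give states converging to $\sum_is_i\chi_i$.

Consequently $\phi-\phi'\in U$ for some vector state $\phi'$ of $\rho$.
Represent its vector by a family of unit vectors, with associated
vector states $\phi'_p$ of $\rho_p$. As $U$ is open,
$\phi_p-\phi_p'\in U$ for some $p$. This is a contradiction.
\end{proof}

\begin{theorem}\label{twonorms}
For every hermitian derivation $\delta$ of $A$,
\[
\inf_{T\in\El(A)}\|T-\delta\|_{cb}=\inf_{T\in\El(A)}\|T-\delta\|.
\]
In particular, the norm closure and the cb-norm closure of $\El(A)$
contain the same derivations.
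\end{theorem}

\begin{proof}
Fix $t\in A\otimes A$ and $\eps>0$, and let $r=\|\theta(t)-\delta\|$.
Regard $A$ as a subalgebra of $M=\prod_{\pi\in\widehat A}\B(H_\pi)$ and
put $h=(h_\pi)\in M$. Let $\mathcal D$ be the convex hull of the maps
$\Ad u$ on $M$ with $u$ unitary in $A$.

Since $uhu^*-h=u\delta(u^*)\in A$, for each $\Phi\in\mathcal D$ there
is $t^\Phi\in A\otimes A$ with
\[
(\Phi\otimes\Phi)(t-\partial h)=t^\Phi-\partial h .
\]
Applying $\Ad u\otimes\Ad v$ to a tensor replaces its operator $T$ by
$x\mapsto uT(u^*xv)v^*$, which has the same norm. Hence
\begin{equation}\label{averaged}
\|\theta(t^\Phi_\pi-\partial h_\pi)\|\le r\qquad(\Phi\in\mathcal D,\ \pi\in\widehat A).
\end{equation}

Write $t-\partial h=\sum_{i,j=1}^m\alpha_{ij}g_i\otimes g_j$, where the
$g_j$ are self-adjoint contractions, $g_1,\dots,g_{m-1}\in A$ and $g_m$
is a positive multiple of $h$. Let $B$ be the universal unital
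$C^*$-algebra generated by self-adjoint contractions $e_1,\dots,e_m$,
and let $w=\sum\alpha_{ij}e_i\otimes e_j$. Each $\Phi\in\mathcal D$
defines a $*$-homomorphism $\rho_\Phi\colon B\to M$ by
$\rho_\Phi(e_j)=\Phi(g_j)$, and $w_{\rho_\Phi}=t^\Phi-\partial h$. Take
$p$ as in Lemma~\ref{stable}. We claim that $0$ is in the weak closure
of $\{\rho_\Phi(p):\Phi\in\mathcal D\}$.

Let $W$ be the weak* closure of $A$ in $M^{**}$. As $\delta_h$ leaves
$W$ invariant, there is a self-adjoint $k\in W$ such that $h-k$
commutes with $W$. By the Dixmier approximation theorem
\cite[\S8.3]{KR}, there are convex combinations $\Psi_n$ of maps
$\Ad u$, with $u$ unitary in $W$, such that
$\Psi_n(g_1),\dots,\Psi_n(g_{m-1})$ and $\Psi_n(k)$ all converge in
norm to central elements of $W$. Then $\Psi_n(h)=\Psi_n(k)+h-k$
converges too, and all these limits commute. Define
$\rho_{\Psi_n}\colon B\to M^{**}$ as before. These maps converge
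pointwise to a $*$-homomorphism with commutative range, so
$\|\rho_{\Psi_n}(p)\|\to0$. The unitaries of $A$ are strong* dense in
those of $W$. Approximating the unitaries in $\Psi_n$, and
approximating $p$ in norm by polynomials in the $e_j$, we see that each
$\rho_{\Psi_n}(p)$ is a weak* limit of elements $\rho_\Phi(p)$ with
$\Phi\in\mathcal D$. This proves the claim.

By Mazur's theorem some convex combination satisfies
$\|\sum_is_i\rho_{\Phi_i}(p)\|<\eps$. Put $t'=\sum_is_it^{\Phi_i}$, and
let $\phi,\psi$ be states of $M$ that factor through the same
coordinate $\B(H_\pi)$. By Lemma~\ref{stable} and (\ref{averaged}),
\[
N_{t'-\partial h}(\phi,\psi)\le\sum_is_i
N_w(\phi\circ\rho_{\Phi_i},\psi\circ\rho_{\Phi_i})\le r+3\eps .
\]
Now (\ref{cbformula}) gives $\|\theta(t')-\delta\|_{cb}\le r+3\eps$.
The other inequality between the infima is trivial.
\end{proof}

\section{Flat kernels and flat tensors}

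We begin with the topological invariant.

\begin{notation}
Let $Y$ be a non-empty topological space. A \emph{cover} will always be
a finite cover of $Y$ by non-empty closed sets. Any two covers have a
common refinement. A finite set $L\subset Y$ is a \emph{limit set} if
every choice of neighbourhoods of its points has non-empty
intersection. Taking complements, this says that every cover has a
member containing $L$. The finite limit sets form a simplicial complex
$\Delta(Y)$. We write $P\sim Q$ if $\{P,Q\}$ is a limit set, and put
$R=\{(P,Q):P\sim Q\}$.

For a function $f$ let $df(P,Q)=f(P)-f(Q)$. For a bounded real function
$\gamma$ on $R$ (or on $Y\times Y$) we use the seminorm
\[
\qn\gamma=\inf\Bigl\{\sup_R|\gamma-df|: f\colon Y\to\IR\mbox{ bounded}\Bigr\}.
\]
The Schur multiplier norm $\|k\|_{S(F)}$ of a real function $k$ on
$F\times F$ is the infimum of $\sup_P\|u_P\|\sup_Q\|v_Q\|$ over all
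representations $k(P,Q)=\langle u_P,v_Q\rangle$ in real Hilbert spaces.
It dominates the supremum norm.
\end{notation}

\begin{definition}\label{DEFcohom}
A bounded kernel $k\colon Y\times Y\to\IR$ is \emph{$\eps$-flat} if
there are a cover $(F_i)$ and functions $f_i\colon F_i\to\IR$ with
$\|k-df_i\|_{S(F_i)}\le\eps$ for all $i$. Let $Z^1_S(Y)$ consist of the
functions $\gamma\colon R\to\IR$ such that, for each $\eps>0$, some
$\eps$-flat kernel $k$ has $|\gamma-k|\le\eps$ on $R$. We define
\[
H^1_S(Y)=Z^1_S(Y)/\{\gamma\in Z^1_S(Y):\qn\gamma=0\},
\]
with the norm induced by $\qn{\,\cdot\,}$.
\end{definition}

A limit set lies in a member of every cover. So each
$\gamma\in Z^1_S(Y)$ satisfies
$\gamma(P_1,P_3)=\gamma(P_1,P_2)+\gamma(P_2,P_3)$ whenever
$\{P_1,P_2,P_3\}$ is a limit set. Thus $\gamma$ is a bounded simplicial
1-cocycle on $\Delta(Y)$, and in particular it is antisymmetric. Its
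seminorm is computed by the following standard fact about weighted
graphs.

\begin{lemma}\label{potential}
Let $\gamma$ be a bounded antisymmetric real function on a reflexive
symmetric relation $\sim$. Let $m_n$ be the supremum of
$\sum_{j=1}^n\gamma(P_{j-1},P_j)$ over all paths
$P_0\sim\dots\sim P_n$. Then
\[
\inf_{f\ \mathrm{bounded}}\ \sup_{P\sim Q}|(\gamma-df)(P,Q)|
=\lim_n\frac{m_n}n=\inf_n\frac{m_n}n .
\]
\end{lemma}

\begin{proof}
The second equality holds by subadditivity. If $|\gamma-df|\le\mu$ then
$m_n\le n\mu+2\sup|f|$. Conversely, let $\mu>\lim m_n/n$. Let $f(P)$ be
the supremum of $\sum_{j=1}^n(\gamma(P_{j-1},P_j)-\mu)$ over paths of
any length $n\ge0$ starting at $P$. Then $f$ is bounded and
$f(P)\ge\gamma(P,Q)-\mu+f(Q)$ for $P\sim Q$. By antisymmetry,
$|\gamma-df|\le\mu$.
\end{proof}

\begin{notation}
From now on $Y=\Prim(A)$. For a closed set $F\subset Y$, let $A_F$ be
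the quotient of $A$ by $\bigcap_{P\in F}P$, and $S_F$ the set of states
of $A$ that factor through $A_F$. We write $\|a\|_F$ for the norm of
$a\in A$ in $A_F$, and $\|t\|_F$ for the norm of a tensor $t$ in
$A_F\otimes_hA_F$.

For each $P\in Y$ fix a pure state $\phi_P$ whose GNS representation
has kernel $P$. A tensor $t\in A\otimes A$ then has a kernel
\[
k_t(P,Q)=\operatorname{Re}(\phi_P\otimes\phi_Q)(t).
\]
We call $t$ \emph{$\eps$-flat} if there are a cover $(F_i)$ and
self-adjoint $a_i\in A$ with $\|t-\partial a_i\|_{F_i}\le\eps$ for all
$i$. This condition passes to refinements of the cover, so the
difference of an $\eps$-flat and an $\eps'$-flat tensor is
$(\eps+\eps')$-flat.

Every state satisfies $\sum|\phi(x_j)|^2\le\|\sum x_jx_j^*\|$ and
$\sum|\phi(y_j)|^2\le\|\sum y_j^*y_j\|$, whence
$\|k_t\|_{S(F)}\le\|t\|_F$. So the kernel of an $\eps$-flat tensor is
$\eps$-flat, with $f_i(P)=\phi_P(a_i)$.
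\end{notation}

\begin{lemma}\label{isflat}
If $\delta$ is a hermitian derivation, $\eps>0$ and
$\|\theta(t)-\delta\|_{cb}\le\eps$, then $t$ is $4\eps$-flat.
\end{lemma}

\begin{proof}
For $\pi\in\widehat A$ we have $\|t_\pi-\partial h_\pi\|_h\le\eps$.
Choose a state $\omega$ of $\B(H_\pi)$ and let $a_\pi\in A$ be the real
part of $(\mathrm{id}\otimes(\omega\circ\pi))(t)$. Then
$\|\pi(a_\pi)-h_\pi+\omega(h_\pi)1\|\le\eps$, and so
$\|(t-\partial a_\pi)_\pi\|_h\le3\eps$. The $a_\pi$ form a bounded
subset of a finite dimensional space. At the cost of replacing $3\eps$
by $7\eps/2$, we may therefore suppose that they take only finitely
many values.

Fix one such value $a$, let $\Omega=\{\pi:a_\pi=a\}$, and write
$t-\partial a=\sum_{j=1}^\ell x_j\otimes y_j$. Consider the continuous
affine map
\[
\Gamma(\phi)=\bigl((\phi(x_ix_j^*))_{i,j},(\phi(y_i^*y_j))_{i,j}\bigr)
\]
on the state space. Let $K_\pi$ be the image of the states vanishing on
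$\ker\pi$. These are uniformly bounded compact convex sets in a finite
dimensional space. Given $\eta>0$, we can thus split $\Omega$ into
finitely many pieces, within each of which the $K_\pi$ are at Hausdorff
distance at most $\eta$ from one another.

Let $\Omega'$ be a piece, $\pi_0\in\Omega'$, and $F$ the closure of
$\{\ker\pi:\pi\in\Omega'\}$. Then $S_F$ is the closed convex hull of
the states that vanish on $\ker\pi$ for some $\pi\in\Omega'$. As
$K_{\pi_0}$ is convex, each point of $\Gamma(S_F)$ is within $\eta$ of
$K_{\pi_0}$. The function $\tgm$ is uniformly continuous on bounded
sets of positive matrices. For small $\eta$, (\ref{cbformula}) gives
\[
\|t-\partial a\|_F\le\|(t-\partial a)_{\pi_0}\|_h+\eps/2\le4\eps .
\]
The finitely many sets $F$ obtained in this way cover $Y$.
\end{proof}

The next two propositions are proved by solving inequalities in a
second dual. The following familiar lemma brings the solutions back.

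\begin{lemma}\label{descent}
Let $L_j\colon V\to V_j$ be finitely many bounded linear maps between
real Banach spaces, and let $v_j\in V_j$. If the inequalities
$\|L_j^{**}x-v_j\|<r_j$ have a common solution in $V^{**}$, then they
have one in $V$.
\end{lemma}

\begin{proof}
Rescaling and taking an $\ell^\infty$ direct sum, we reduce to one
inequality $\|L^{**}x-v\|<1$. If $\dist(v,LV)\ge1$, some functional of
norm one vanishes on $LV$ and is at least 1 at $v$. It also annihilates
$L^{**}x$, a contradiction.
\end{proof}

\begin{notation}
For closed $F$ let $q_F\in A^{**}$ be the central projection with
$q_FA^{**}=(A_F)^{**}$. The map $F\mapsto q_F$ is a lattice
homomorphism. Given a cover $(F_i)$, write $q_i=q_{F_i}$. Call a set
$\sigma$ of indices a \emph{cell} if $\sigma=\{i:P\in F_i\}$ for some
$P\in Y$, and choose such a point $P_\sigma$. The projections
\[
z_\sigma=\prod_{i\in\sigma}q_i\prod_{i\notin\sigma}(1-q_i)
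\]
are mutually orthogonal and vanish unless $\sigma$ is a cell. Moreover
$q_i=\sum_{\sigma\ni i}z_\sigma$.
\end{notation}

\begin{proposition}\label{gluing}
If $t\in A\otimes A$ is $\eps$-flat, with $\eps>0$, then there is a
self-adjoint $a\in A$ with
\[
\|\theta(t)-\delta_a\|_{cb}\le\qn{k_t}+15\eps .
\]
\end{proposition}

\begin{proof}
Let $(F_i)$ and $(a_i)$ witness flatness. Put $\lambda=\qn{k_t}$ and
$K=\max\|a_i\|$, and choose a bounded $f$ with
$|k_t-df|\le\lambda+\eps$ on $R$. The function
$c(\phi,\psi)=\operatorname{Re}(\phi\otimes\psi)(t)$ is weak*
continuous on pairs of states, and
\begin{equation}\label{local}
|c(\phi,\psi)-\phi(a_i)+\psi(a_i)|\le\eps\qquad(\phi,\psi\in S_{F_i}).
\end{equation}

We first refine the cover. For a cover $\mathcal G$, call a sequence of
states $\psi_0,\dots,\psi_n$ a $\mathcal G$-chain if each consecutive
pair lies in $S_G$ for some $G\in\mathcal G$. Suppose that
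$\psi_0,\dots,\psi_n$ is a $\mathcal G$-chain for every $\mathcal G$.
Choose $P_j\in Y$ containing the kernel of the GNS representation of
$\psi_j$. Then $\psi_j\in S_G$ implies $P_j\in G$. Hence
$P_{j-1}\sim P_j$, and the four states
$\psi_{j-1},\psi_j,\phi_{P_{j-1}},\phi_{P_j}$ lie in a common
$S_{F_i}$. With $g_j=c(\psi_j,\phi_{P_j})$, (\ref{local}) gives
\[
c(\psi_{j-1},\psi_j)\le k_t(P_{j-1},P_j)+g_{j-1}-g_j+4\eps .
\]
The sum over $j$ is at most $n(\lambda+5\eps)+C$, where
$C=2\sup|f|+2\|t\|_h$. Fix $n$ with $C+2K<n\eps$. Every such sequence
then satisfies
\begin{equation}\label{chain}
2K+\sum_{j=1}^nc(\psi_{j-1},\psi_j)<n(\lambda+6\eps).
\end{equation}
For this $n$, the $\mathcal G$-chains form a compact set that decreases
as $\mathcal G$ is refined. So there is one refinement $\mathcal G$ of
$(F_i)$ for which all $\mathcal G$-chains satisfy (\ref{chain}). We
replace $(F_i)$ by $\mathcal G$, giving each new set the element $a_i$
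of an old set containing it. The bound $\|a_i\|\le K$ still holds.

Next we adjust the $a_i$ by scalars. Call two indices $i,j$ adjacent if
$F_i\cap F_j\ne\emptyset$. In that case choose
$\omega_{ij}=\omega_{ji}\in S_{F_i\cap F_j}$ and put
$c_{ij}=\omega_{ij}(a_i-a_j)=-c_{ji}$. For a path $i_0,\dots,i_{n+1}$
write $\omega_r=\omega_{i_ri_{r+1}}$. By (\ref{local}), and by
(\ref{chain}) for the chain $\omega_n,\dots,\omega_0$,
\[
\sum_{r=0}^nc_{i_ri_{r+1}}
=\omega_0(a_{i_0})-\omega_n(a_{i_{n+1}})+\sum_{r=1}^n(\omega_r-\omega_{r-1})(a_{i_r})
<n(\lambda+7\eps).
\]
Lemma~\ref{potential} provides real numbers $s_i$ with
$|c_{ij}-s_i+s_j|\le\lambda+7\eps$. Replacing $a_i$ by $a_i-s_i1$ does
not change $\partial a_i$, so we may assume that
$|c_{ij}|\le\lambda+7\eps$. Also (\ref{local}) gives
\begin{equation}\label{overlap}
|(\phi-\psi)(a_i-a_j)|\le2\eps\qquad(\phi,\psi\in S_{F_i\cap F_j}).
\end{equation}

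Finally we glue. For a cell $\sigma$ put $\omega=\phi_{P_\sigma}$. By
(\ref{overlap}), the numbers $\omega(a_i)$ with $i\in\sigma$ lie in an
interval of length $\lambda+9\eps$. Let $\mu$ be its midpoint, choose
$j\in\sigma$, and set $b_\sigma=a_j+(\mu-\omega(a_j))1$. For
$i\in\sigma$ and $\phi\in S_{F_i\cap F_j}$,
\[
|\phi(b_\sigma-a_i)|\le|(\phi-\omega)(a_j-a_i)|+|\mu-\omega(a_i)|
\le(\lambda+13\eps)/2 .
\]
As $z_\sigma\le q_iq_j$, the self-adjoint element
$b=\sum_\sigma z_\sigma b_\sigma\in A^{**}$ satisfies
$\|q_i(b-a_i)\|<\lambda/2+7\eps$ for all $i$. By Lemma~\ref{descent}
there is a self-adjoint $a\in A$ with $\|a-a_i\|_{F_i}<\lambda/2+7\eps$
for all $i$. Then
$\|\theta(t)-\delta_a\|_{cb}\le\max_i\|t-\partial a\|_{F_i}\le\lambda+15\eps$.
\end{proof}

\begin{proposition}\label{lifting}
If $k$ is an $\eps$-flat kernel on $Y$, with $\eps>0$, then there is a
$2\eps$-flat tensor $t\in A\otimes A$ with $\qn{k_t-k}\le9\eps$.
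\end{proposition}

\begin{proof}
Let $(F_i)$ and $(f_i)$ witness flatness. The $f_i$ are bounded because
$k$ is. On a non-empty intersection $F_i\cap F_j$ we have
$|d(f_i-f_j)|\le2\eps$, so $|f_i-f_j-c_{ij}|\le\eps$ there for some
$c_{ij}\in\IR$. We look for $t\in A\otimes_hA$ and self-adjoint
$a_i\in A$ satisfying
\begin{equation}\label{system}
\|t-\partial a_i\|_{F_i}<2\eps,\qquad
\|a_i-a_j-c_{ij}1\|_{F_i\cap F_j}<2\eps .
\end{equation}

For any $C^*$-algebra $B$, the Arens extension of bilinear forms gives
a map $B^{**}\otimes B^{**}\to(B\otimes_hB)^{**}$. It sends $x\otimes y$
to the iterated weak* limit $\lim_\alpha\lim_\beta x_\alpha\otimes y_\beta$,
where $x_\alpha\to x$ and $y_\beta\to y$ weak* are bounded nets in $B$.
This map commutes with quotient maps and sends $\partial x$ to
$\partial^{**}x$. It is contractive for the Haagerup norm, by the
Kaplansky density theorem for rows and columns.

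Now consider
\[
\tilde t=\sum_{\sigma,\tau}k(P_\sigma,P_\tau)z_\sigma\otimes z_\tau,\qquad
\tilde a_i=\sum_{\sigma\ni i}f_i(P_\sigma)z_\sigma ,
\]
the sums being over cells. We have
\[
(q_i\otimes q_i)(\tilde t-\partial\tilde a_i)
=\sum_{\sigma,\tau\ni i}(k-df_i)(P_\sigma,P_\tau)\,z_\sigma\otimes z_\tau .
\]
This has Haagerup norm at most $\eps$. Indeed, if its coefficients are
$\langle u_\sigma,v_\tau\rangle$, then in finitely many orthonormal
coordinates it equals
$\sum_n(\sum_\sigma u_\sigma(n)z_\sigma)\otimes(\sum_\tau v_\tau(n)z_\tau)$,
with row norm at most $\max\|u_\sigma\|$ and column norm at most
$\max\|v_\tau\|$. Also
$\|q_iq_j(\tilde a_i-\tilde a_j-c_{ij}1)\|\le\eps$. Thus (\ref{system})
has a solution in the second dual. Lemma~\ref{descent} gives a solution
$(t,(a_i))$ as required, and by density we can take $t\in A\otimes A$.

This $t$ is $2\eps$-flat. Put $g_i(P)=\phi_P(a_i)-f_i(P)$ for
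$P\in F_i$. Then $|g_i-g_j|\le3\eps$ on $F_i\cap F_j$, and
$|k_t-k-dg_i|\le3\eps$ on $F_i\times F_i$. For each $P$ let $g(P)$ be
one of the values $g_i(P)$. Every pair in $R$ lies in some
$F_i\times F_i$, so $|k_t-k-dg|\le9\eps$ on $R$.
\end{proof}

\section{Approximable derivations}

We first check that the restriction of $k_t$ to $R$ depends only on
$\theta(t)$. Suppose $\phi,\psi$ are given by unit vectors $\xi,\eta$
in one irreducible representation $\pi$, and let $x$ be the rank one
operator $\langle\,\cdot\,,\eta\rangle\xi$. Then
\[
|(\phi\otimes\psi)(t)|=|\langle(\theta(t_\pi)x)\eta,\xi\rangle|\le\|\theta(t)\| .
\]
The natural map from the pure states onto $\widehat A$ is open
\cite[3.4.11]{Dixmier}. So if $P\sim Q$, then $(\phi_P,\phi_Q)$ is a
weak* limit of such pairs, and $|k_t(P,Q)|\le\|\theta(t)\|$.

Hence $\theta(t)\mapsto k_t|_R$ is well defined. It extends to a real
linear contraction $T\mapsto\gamma_T$ from the norm closure of $\El(A)$
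into $\ell^\infty(R)$. Note that $\gamma_{\delta_a}=df$ with
$f(P)=\operatorname{Re}\phi_P(a)$.

\begin{theorem}\label{main}
Let $D(A)$ be the real space of hermitian derivations in the norm
closure of $\El(A)$. For $\delta\in D(A)$ we have
$\gamma_\delta\in Z^1_S(\Prim(A))$ and
\begin{equation}\label{distance}
\dist(\delta,\Inn(A))=\qn{\gamma_\delta}
=\lim_{n\to\infty}\ \sup_{P_0\sim\dots\sim P_n}\frac1n\sum_{j=1}^n\gamma_\delta(P_{j-1},P_j).
\end{equation}
The map $\delta\mapsto\gamma_\delta$ induces a surjective linear
isometry
\[
D(A)\big/\bigl(D(A)\cap\overline{\Inn(A)}\bigr)\longrightarrow H^1_S(\Prim(A)).
\]
\end{theorem}

\begin{proof}
Let $\delta\in D(A)$ and $\eps>0$. By Theorem~\ref{twonorms} there is
$t$ with $\|\theta(t)-\delta\|_{cb}\le\eps$. By Lemma~\ref{isflat}, $t$
and hence $k_t$ are $4\eps$-flat. Since $|\gamma_\delta-k_t|\le\eps$ on
$R$ and $\eps$ is arbitrary, $\gamma_\delta\in Z^1_S(Y)$.
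Proposition~\ref{gluing} gives a self-adjoint $a$ with
\[
\|\delta-\delta_a\|\le\eps+\qn{k_t}+60\eps\le\qn{\gamma_\delta}+62\eps .
\]
Conversely
$\qn{\gamma_\delta}=\qn{\gamma_{\delta-\delta_a}}\le\|\delta-\delta_a\|$
for every $a\in A$. With Lemma~\ref{potential}, this proves
(\ref{distance}) and shows that the induced map is an isometry.

For surjectivity, let $\gamma\in Z^1_S(Y)$ and $\eps_n=2^{-n}$. By
Proposition~\ref{lifting} there are $2\eps_n$-flat tensors $t_n$ with
$\qn{k_{t_n}-\gamma}\le10\eps_n$. The difference $t_{n+1}-t_n$ is
$3\eps_n$-flat and its kernel has seminorm at most $15\eps_n$.
Proposition~\ref{gluing} gives self-adjoint $b_n\in A$ with
\[
\|\theta(t_{n+1}-t_n)-\delta_{b_n}\|_{cb}\le60\eps_n .
\]
So the elementary operators $T_n=\theta(t_n)-\delta_{b_1+\dots+b_{n-1}}$
converge in norm to an operator $T$. In each irreducible
representation, $T_n$ is within $2\eps_n$ of a hermitian derivation.
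Hence $T$ satisfies the Leibniz rule and $T(x^*)=-T(x)^*$ modulo every
primitive ideal, and so $T\in D(A)$. Finally
$\qn{\gamma_T-\gamma}=\lim_n\qn{k_{t_n}-\gamma}=0$.
\end{proof}

\begin{corollary}\label{criterion}
For a unital $C^*$-algebra $A$, these conditions are equivalent.
\begin{enumerate}[(i)]
\item Every derivation in the cb-norm closure of $\El(A)$ is inner.
\item Every derivation in the norm closure of $\El(A)$ is inner.
\item $\Orc(A)<\infty$ and $H^1_S(\Prim(A))=0$.
\end{enumerate}
In particular, (i) and (ii) depend only on the topological space
$\Prim(A)$.
\end{corollary}

\begin{proof}
Theorem~\ref{twonorms} shows that (i) and (ii) are equivalent.
Condition (ii) holds exactly when $\Inn(A)$ is closed and
$D(A)\subset\overline{\Inn(A)}$. By \cite[Corollary 4.6]{Somerset93}
and Theorem~\ref{main}, this is (iii).
\end{proof}

\begin{remark}\label{nonunital}
Suppose $A$ is not unital. Restriction is a bijection from the
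derivations of $M(A)$ onto those of $A$, and from $\El(M(A))$ onto
$\El(A)$. It preserves the norm and the cb-norm of $T-\delta$, by the
Kaplansky density theorem in $A^{**}$. So all the results above hold
for $A$, with $\Prim(M(A))$ and $\Orc(M(A))$ in place of $\Prim(A)$ and
$\Orc(A)$.
\end{remark}

Recall that the Glimm ideals of $A$ are those generated by the maximal
ideals of its centre. An ideal $G$ is \emph{$n$-primal} if any $n$
closed ideals with zero product include one contained in $G$. Prime
ideals are $n$-primal for all $n$. The algebra is \emph{weakly central}
if each Glimm ideal lies in only one maximal ideal. Case (b) below
extends \cite[Theorem 1.5]{Gog13}, both in the hypothesis and in the
norm.

\begin{corollary}\label{sufficient}
Each of the following implies that all derivations in the norm closure
of $\El(A)$ are inner.
\begin{enumerate}[(a)]
\item $\Orc(A)<\infty$ and the simplicial cohomology group
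$H^1(\Delta(\Prim(A));\IR)$ is zero.
\item Every Glimm ideal of $A$ is 3-primal.
\item $A$ is weakly central.
\end{enumerate}
\end{corollary}

\begin{proof}
Under (a), each $\gamma\in Z^1_S(Y)$ equals $df$ for some real function
$f$. We can make $f$ vanish at one point of each component of the
graph. Then $|f|\le\Orc(A)\sup|\gamma|$, so $\qn\gamma=0$ and
Corollary~\ref{criterion} applies.

The hulls of the Glimm ideals partition $Y$. If $P\sim Q$ then $P$ and
$Q$ lie in the same hull, since central elements define continuous
functions on $Y$. We claim that under (b) or (c) each hull has a point
$P_0$ such that $\{P_0,P,Q\}$ is a limit set whenever $P\sim Q$ in that
hull. Under (b) any point will do, because 3-primality implies that
three open sets meeting the hull have a common point. Under (c) take
the maximal ideal in the hull. It contains each $P$ in the hull, so
every neighbourhood of $P_0$ is a neighbourhood of $P$, and the claim
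follows.

The claim gives $\Orc(A)\le2$. It also shows that every 1-cocycle
$\gamma$ equals $df$ with $f(P)=\gamma(P,P_0)$. So (a) holds.
\end{proof}

\begin{notation}\label{construction}
Our examples are sequence algebras of a familiar type (compare
\cite{Somerset94,AST}). Let $X$ be a compact metric space and $(E_n)$ a
sequence of non-empty finite subsets. Let $D_n(f)$ denote
multiplication by $f\in C(X)$ on $\ell^2(E_n)$, and put
\[
A(X,(E_n))=\Bigl\{(f,(a_n))\in C(X)\oplus\prod_n\B(\ell^2(E_n)):\|a_n-D_n(f)\|\to0\Bigr\}.
\]
This is a separable unital $C^*$-algebra whose primitive spectrum, as a
set, is $X\sqcup\IN$. We write $\hat f=(f,(D_n(f)))$.
\end{notation}

\begin{example}\label{complex}
Let $K$ be a finite simplicial complex with vertex set $X$. Let $(E_n)$
run through its simplices, each infinitely often, and let
$A=A(X,(E_n))$. For $x\in X$ let $e_x=\hat f$, where $f$ is the
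indicator function of $x$.

The points of $\IN$ are open and closed in $Y$. The set
$\{x\}\cup\{n:x\in E_n\}$, on which $e_x$ is non-zero, is open, and
every neighbourhood of $x$ contains all but finitely many of its
points. Hence $\Delta(Y)$ consists of $K$ and some isolated vertices.
In particular $\Orc(A)<\infty$.

For a real 1-cocycle $\gamma$ on $K$, consider the elementary operator
\[
\delta(a)=\sum_{x,y\in X,\ x\sim y}\gamma(x,y)\,e_xae_y .
\]
On a simplex $E_n$ we have $\gamma=df$ for some real $f$, so $\delta$
acts on $\B(\ell^2(E_n))$ as $\delta_{D_n(f)}$. It acts as zero on
$C(X)$. Thus $\delta$ is a hermitian derivation, and
$\gamma_\delta=\gamma$ on $K$. It follows that
\[
H^1_S(\Prim(A))\cong H^1(K;\IR),
\]
and every class comes from an elementary derivation.

When $K$ is the boundary of a triangle, $\Orc(A)=1$ and all Glimm
ideals are 2-primal. Yet $A$ has an elementary derivation that is not
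even a limit of inner derivations. So 3-primality cannot be weakened to
2-primality in Corollary~\ref{sufficient}.
\end{example}

\section{Limits of inner derivations}

We now describe the closure of $\Inn(A)$ and answer
\cite[Question 6.7]{Gog10}. The Fourier series in the next proof is the
one from a classical proof of Bernstein's inequality (see
\cite[Chapter 11]{Boas}).

\begin{theorem}\label{limits}
A hermitian derivation $\delta$ of $A$ is a norm limit of inner
derivations if and only if both of the following hold.
\begin{enumerate}[(i)]
\item $\delta=\sum_n\lambda_n\Ad u_n$ for unitaries $u_n\in A$ and
scalars with $\sum_n|\lambda_n|<\infty$.
\item The sums of $\gamma_\delta$ along paths of length $n$ in
$\Prim(A)$ are uniformly $o(n)$.
\end{enumerate}
In particular, if $\Orc(A)=\infty$ then some outer derivation of $A$ is
induced by an element of $A\otimes_hA$.
\end{theorem}

\begin{proof}
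Condition (i) implies $\delta\in D(A)$. By (\ref{distance}), it
therefore suffices to show that limits of inner derivations satisfy
(i).

Let $a\in A$ be self-adjoint with $r=\|\delta_a\|>0$. The Fourier
series of the triangular wave gives
\[
s=\sum_{n=0}^\infty c_n\sin(\tau_ns)\quad(|s|\le r),\qquad
c_n=\frac{8r(-1)^n}{\pi^2(2n+1)^2},\quad\tau_n=\frac{(2n+1)\pi}{2r},
\]
with $\sum|c_n|=r$. Suppose $b\in\B(H)$ is self-adjoint and its
spectrum has diameter at most $r$. Then
\begin{equation}\label{fourier}
\delta_b=\sum_{n=0}^\infty\frac{c_n}{2i}\bigl(\Ad e^{i\tau_nb}-\Ad e^{-i\tau_nb}\bigr).
\end{equation}
For finite spectrum, this is checked on the blocks $p\B(H)q$, where
$p,q$ are the projections onto eigenspaces of $b$. The general case
follows by norm approximation. In each irreducible representation the
spectrum of $a$ has diameter at most $r$ \cite{Stampfli}. So
(\ref{fourier}) holds on $A$ with $b=a$.

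A hermitian $\delta\in\overline{\Inn(A)}$ can be written as
$\sum_j\delta_{a_j}$ with $a_j$ self-adjoint and
$\sum_j\|\delta_{a_j}\|<\infty$. Applying (\ref{fourier}) to each
non-zero term gives (i).

If $\Orc(A)=\infty$ then some such $\delta$ is outer, and it is induced
by $\sum_n\lambda_nu_n\otimes u_n^*\in A\otimes_hA$.
\end{proof}

\begin{theorem}\label{cube}
There is a separable unital $C^*$-algebra $A$, with all irreducible
representations of dimension at most 3, such that $\Orc(A)=\infty$ and
every derivation in $\El(A)$ is inner.
\end{theorem}

\begin{proof}
Let $X=\prod_{k\ge1}[0,1]$ with the product topology, and put
\[
\nu(x,y)=\sup_kk|x_k-y_k|\in[0,\infty].
\]
Let $\mathcal T\subset X^3$ be the compact set of triples of
$\nu$-diameter at most 1. Choose a sequence in $\mathcal T$ all of
whose tails are dense. Let $E_n$ be the set of entries of the $n$th
triple, and let $A=A(X,(E_n))$.

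We will use the following observation twice. Let $U\subset X$ be convex
and open, and let $\eta>0$. If a continuous function on $U$ takes equal
values at points with $\nu(x,y)\le\eta$, then it is constant. Indeed,
the points of $U$ at finite $\nu$-distance from a given point of $U$
are dense, and the segment to each of them can be cut into steps of
size at most $\eta$.

If $(f,(a_n))$ is central in $A$, then each $a_n$ is scalar. So
$f(x)=f(y)$ whenever $\nu(x,y)\le1$, and $f$ is constant. For the $k$th
coordinate function $f$, the element $\hat f$ is therefore at distance
at least $1/2$ from the centre, while $\|\delta_{\hat f}\|\le1/k$. By
the open mapping theorem $\Inn(A)$ is not closed, and so
$\Orc(A)=\infty$.

Now let $\delta=\theta(\sum_{j=1}^\ell a_j\otimes b_j)$ be a
derivation. Let $f_j,g_j\in C(X)$ be the first components of $a_j,b_j$,
and put $c(x,y)=\sum_jf_j(x)g_j(y)$. On $\B(\ell^2(E_n))$, the
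difference between $\delta$ and Schur multiplication by $c$ tends to
zero in norm as $n\to\infty$. The Leibniz rule for products of matrix
units thus gives
\begin{equation}\label{cocycle}
c(x,z)=c(x,y)+c(y,z)\qquad((x,y,z)\in\mathcal T).
\end{equation}
It is enough to find $F\in C(X)$ with $c(x,y)=dF(x,y)$ whenever
$\nu(x,y)\le1$. For then $\delta-\delta_{\hat F}$ induces zero on
$C(X)$ and acts on the matrix blocks by derivations whose norms tend to
zero. These are implemented by matrices $k_n$ with $\|k_n\|\to0$, and
$\delta$ is implemented by $\hat F+(0,(k_n))\in A$.

We first solve this problem locally. Put $g=(g_1,\dots,g_\ell)$ and
\[
V(x)=\operatorname{span}\{g(y)-g(x):\nu(x,y)\le1\}\subset\IC^\ell .
\]
As $c(x,x)=0$, for fixed $x$ the value $c(x,y)$ is a linear function of
$g(y)-g(x)$. Choose $o\in X$ for which $r=\dim V(o)$ is largest. Choose
$y^1,\dots,y^r$ with $\nu(o,y^m)\le1$ such that the vectors
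$g(y^m)-g(o)$ form a basis of $V(o)$. Moving the $y^m$ slightly towards
$o$, we may assume $\nu(o,y^m)\le1-\eta$ for some $0<\eta<1$. Let
$y^m(x)$ be obtained from $x+y^m-o$ by truncating each coordinate to
$[0,1]$. It is continuous in $x$, and $\nu(x,y^m(x))\le1-\eta$.

Take a linear map $L\colon\IC^\ell\to\IC^r$ that is injective on
$V(o)$, and let $G=L\circ g$. For $x$ in a convex open neighbourhood
$U$ of $o$, the vectors $G(y^m(x))-G(x)$ form a basis of $\IC^r$. By
maximality of $r$, the map $L$ is then injective on $V(x)$. Hence there
is a unique linear functional $\beta_x$ on $\IC^r$ with
\[
c(x,y)=\beta_x(G(y)-G(x))\qquad(x\in U,\ \nu(x,y)\le1).
\]
Taking $y=y^m(x)$ shows that $\beta_x$ is continuous in $x$. If
$x,x'\in U$ and $\nu(x,x')\le\eta$, then for $y=y^m(x)$ we get from
(\ref{cocycle}) that
\[
c(x,y)=c(x',y)-c(x',x)=\beta_{x'}(G(y)-G(x)).
\]
Thus $\beta_x=\beta_{x'}$. By the observation above, $\beta_x=\beta$ is
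constant on $U$. After adding $d(\beta\circ G)$ to $c$, which preserves
(\ref{cocycle}), we may assume that $c(x,y)=0$ whenever $x\in U$ and
$\nu(x,y)\le1$.

It remains to pass from $U$ to $X$. Choose $N\ge1$ such that $U$
contains all points agreeing with $o$ in the first $N$ coordinates. For
$x\in X$ and $0\le m\le2N$, form $x^{(m)}$ by replacing $x_k$ with
$x_k+\frac m{2N}(o_k-x_k)$ for each $k\le N$. Then $x^{(0)}=x$,
$x^{(2N)}\in U$ and $\nu(x^{(m)},x^{(m+1)})\le1/2$. The function
\[
F(x)=\sum_{m=0}^{2N-1}c(x^{(m)},x^{(m+1)})
\]
is continuous. If $\nu(x,y)\le1/2$, the four points
$x^{(m)},x^{(m+1)},y^{(m)},y^{(m+1)}$ form a set of $\nu$-diameter at
most 1. So (\ref{cocycle}) gives
\[
c(x^{(m)},y^{(m)})-c(x^{(m+1)},y^{(m+1)})
=c(x^{(m)},x^{(m+1)})-c(y^{(m)},y^{(m+1)}).
\]
Summing over $m$ yields $c(x,y)=F(x)-F(y)$. The case $\nu(x,y)\le1$
follows by applying (\ref{cocycle}) with the midpoint of $x$ and $y$.
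\end{proof}

The automorphism part of \cite[Problem 1.3]{Gog19} is left open here.
Its answer cannot depend on $\Prim(A)$ alone, because $C(X,M_n)$ can
have outer elementary automorphisms \cite[\S4]{Gog19}, whereas the only
automorphism of $C(X)$ in the closure of $\El(C(X))$ is the identity.

\bigskip
\noindent
\textbf{Keywords:} Derivation; elementary operator; Haagerup norm;
primitive spectrum; Schur multiplier\\
2020 Mathematics Subject Classification: 46L57, 47B47, 46L07

\end{document}
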